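\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\sv}{\mathsf s}
\newcommand{\cn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Nonlocal optical tomography without unique continuation]
{Nonlocal diffuse optical tomography without unique continuation}
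\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the simultaneous recovery of the diffusion $\gamma$ and the absorption $q$ in the equation $(-\Div\gamma\nabla)^su+qu=0$ from exterior DN data on two arbitrary open sets. In three dimensions we show that a pair $(\gamma,q)$ with $\gamma\in BV+H^{1/2}$ and $q\in L^\infty$ is determined among all bounded measurable, uniformly elliptic pairs. In this class the classical Calder\'on problem has no uniqueness, even without absorption, and unique continuation fails. As a substitute for unique continuation we prove that the functions violating it lie in a subspace of Weyl density zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fractional Calder\'on problem asks for the coefficients of a nonlocal equation in a domain $\Omega\subset\R^n$, given its Dirichlet to Neumann (DN) map in the exterior $\Omega_e=\R^n\setminus\overline\Omega$. For $(-\Delta)^s+q$, $0<s<1$, it was solved in \cite{GSU} by means of the unique continuation principle (UCP) and the resulting Runge approximation.

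The conductivity operator $L_\gamma=-\Div(\gamma\nabla\,\cdot)$ has two widely studied nonlocal counterparts. The first is the integral operator with kernel $\gamma^{1/2}(x)\gamma^{1/2}(y)|x-y|^{-n-2s}$. For this model Zimmermann \cite{Zim} proved that diffusion and absorption can be recovered together if the absorption is known in the measurement set, and Uhlmann and Zimmermann \cite{UZ} treated bounded measurable conductivities. Because of the product form of the kernel, the UCP of $(-\Delta)^s$ remains available for rough $\gamma$.

The second counterpart, which is the subject of this article, is the spectral power $A_\gamma=(L_\gamma)^s$. Here $\gamma$ enters nonlocally, and a UCP for $A_\gamma$ requires one for $L_\gamma$. For a known smooth leading coefficient, the potential in $A_\gamma+q$ was recovered in \cite{GLX}. For $q=0$, the recovery of the leading coefficient was reduced to the classical Calder\'on problem in \cite{GU,CGRU}, and smooth metrics were recovered in \cite{FGKRSU}. The simultaneous recovery of $\gamma$ and $q$ was studied by Lin and Zimmermann \cite{LZ}, who obtained local and conditional global uniqueness. Feizmohammadi, Krupchyk and Uhlmann \cite{FKU} recently solved the analogous problem for smooth metrics and potentials on closed manifolds, and announced a Euclidean version.

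\subsection{Optical tomography with rough diffusion}

Stationary diffuse optical tomography is governed by the local equation $L_\gamma u+qu=0$. There are two known obstructions to uniqueness.

\subsubsection{Non-uniqueness caused by absorption}
Arridge and Lionheart \cite{AL} observed that, by the Liouville reduction, a smooth interior change of $\gamma$ can be compensated by a change of $q$. Harrach \cite{Har} showed that this ambiguity disappears for piecewise constant diffusion and piecewise analytic absorption.

\subsubsection{Non-uniqueness caused by roughness}
If $n\ge3$, then uniqueness can fail even for $q=0$. The first scalar, uniformly elliptic counterexample is due to OpenAI \cite{OAI}. Chen, Jiang, Liu and Tao proved uniqueness in $W^{1,2}$ and in certain H\"older and fractional Sobolev classes \cite{CJLT1,CJLT2}, and non-uniqueness in $W^{1,p}$ for every $p<2$ \cite{CJLT3}. Their construction produces nonconstant solutions which are constant on an open set. Hence, for diffusions of bounded variation, one can use neither the UCP nor the reduction to the classical Calder\'on problem.

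\subsection{The nonlocal problem and main results}

We call $\gamma\in L^\infty(\R^n)$ a \emph{diffusion} if it has a positive lower bound, and we call a diffusion \emph{admissible} if
\[
 \gamma\in BV_{loc}(\R^n)+H^{1/2}_{loc}(\R^n).
\]
This class allows, for example, inclusions which are arbitrary sets of finite perimeter. We consider the nonlocal optical tomography equation
\begin{equation}\label{eq:main}
 A_\gamma u+qu=0\quad\text{in }\Omega,\qquad u=f\quad\text{in }\Omega_e,
\end{equation}
and its DN map $\Lambda_{\gamma,q}f=A_\gamma u_f|_{\Omega_e}$.

\begin{question}\label{q:1}
Does nonlocality remove both obstructions at once? That is, does $\Lambda_{\gamma,q}$ determine $\gamma$ and $q$ if $\gamma$ is merely admissible?
\end{question}

In the physical dimension the answer is affirmative, and only one of the two diffusions needs to be admissible.

\begin{theorem}[Global uniqueness]\label{thm:main}
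Let $0<s<1$, let $\Omega\subset\R^3$ be a bounded open set such that $\Omega_e$ is connected, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. Suppose that the diffusions $\gamma_1,\gamma_2$ and the real potentials $q_1,q_2\in L^\infty(\Omega)$ satisfy
\begin{enumerate}[(i)]
 \item $\gamma_1=\gamma_2=1$ in $\Omega_e$,
 \item $\gamma_1$ is admissible,
 \item zero is not a Dirichlet eigenvalue of $A_{\gamma_j}+q_j$ in $\Omega$ for $j=1,2$.
\end{enumerate}
If $\Lambda_{\gamma_1,q_1}f|_{W_2}=\Lambda_{\gamma_2,q_2}f|_{W_2}$ for all $f\in C_c^\infty(W_1)$, then $\gamma_1=\gamma_2$ in $\R^3$ and $q_1=q_2$ in $\Omega$.
\end{theorem}

\begin{remark}
Condition (iii) holds if $q_j\ge0$. The conclusion $\gamma_1=\gamma_2$ holds in every dimension $n\ge3$ (Theorem~\ref{thm:gamma}). In particular, the pairs of \cite{CJLT3}, which have the same classical DN map on a ball, are distinguished by the nonlocal DN map for every $s\in(0,1)$.
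\end{remark}

Even when $\gamma$ is known, the usual recovery of $q$ breaks down. An eigenfunction of $L_\gamma$ supported in $\overline\Omega$ satisfies $u=A_\gamma u=0$ in $\Omega_e$, and such functions obstruct the Runge approximation. They do exist for anisotropic H\"older coefficients \cite{Fil}, and the standard way to exclude them is the UCP.

\begin{question}\label{q:2}
How large can the set of functions be on which the UCP for $A_\gamma$ fails?
\end{question}

Let $\mathcal N_\gamma\subset L^2(\R^n)$ be the closed span of the eigenfunctions of $L_\gamma$ vanishing in $\Omega_e$. Let $N_\gamma(\lambda)$ be the dimension of the span of those with eigenvalue at most $\lambda$. Weyl's bound gives $N_\gamma(\lambda)=O(\lambda^{n/2})$.

\begin{theorem}[UCP up to density zero]\label{thm:ucp}
Let $s$ and $\Omega\subset\R^3$ be as in Theorem~\ref{thm:main}, and let $\gamma$ be an admissible diffusion with $\gamma=1$ in $\Omega_e$.
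\begin{enumerate}[(i)]
 \item If $u\in H^s(\R^3)$ satisfies $u=A_\gamma u=0$ in a nonempty open subset of $\Omega_e$, then $u\in\mathcal N_\gamma$.
 \item There holds $N_\gamma(\lambda)=o(\lambda^{3/2})$ as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

Both theorems rest on Proposition~\ref{prop:count}, a Carleman estimate with linear weight of size $\tau$ which holds off a subspace of dimension $o(\tau^{n-1})$. Each exceptional direction costs at most a factor $e^{C\tau}$. The total cost is therefore negligible for determinants, whose logarithms have size $\tau^n$. The diffusion is read off from the growth of such determinants. For the absorption we show that the difference of the two solution operators factors through $\mathcal N_\gamma$. By Theorem~\ref{thm:ucp} its singular values then decay faster than is possible if $q_1\ne q_2$.

Several ingredients come from earlier work. We use the complex quasimomenta of Thomas \cite{Tho}, the shifted lattice of H\"ahner \cite{Hah}, the norms of Haberman and Tataru \cite{HT}, the mollified Liouville substitution of \cite{PPU,CJLT2}, and Cwikel's decomposition \cite{Cwi}. Partial inverses and trace ideals were used for rough conductivities in \cite{CJLT1,CJLT2}. Combining an upper bound for a determinant with a lower bound at one point is familiar from non-self-adjoint spectral theory \cite{HS}. The double use of unique continuation in Lemma~\ref{lem:decouple} parallels \cite{FKU}.

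Finally, we note what is not proved here. We do not settle the case in which neither diffusion is admissible. We also do not recover $q$ for $n\ge4$, where our estimate for $N_\gamma$ does not improve on Weyl's bound.

\section{Preliminaries}

Throughout, $n\ge3$ and $\Omega\subset\R^n$ is bounded and open with $\Omega_e$ connected. Potentials are extended by zero. The dot product on $\C^n$ is bilinear, and $\zeta^2=\zeta\cdot\zeta$. We identify the torus $\T=\R^n/2\pi\Z^n$ with the cube $[-\pi,\pi)^n$, write $B$ for the unit ball, and set $E=\T\setminus B$.

\subsection{Admissible diffusions}

Admissibility is a local property. It is preserved by diffeomorphisms and by multiplication with smooth positive functions. On $\T$ it means that $\gamma=\gamma'+\gamma''$ with $\gamma'\in BV(\T)$ and $\gamma''\in H^{1/2}(\T)$. By Parseval's identity and dominated convergence,
\begin{equation}\label{eq:transl}
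 \|\gamma''(\cdot+z)-\gamma''\|_{L^2(\T)}^2=o(|z|)\quad\text{as }z\to0.
\end{equation}
A \emph{step} is a function equal to positive constants $\gamma_\pm$ on $\{\pm x\cdot\nu>0\}$ for some unit vector $\nu$. We allow $\gamma_+=\gamma_-$.

\begin{lemma}[Blow-ups]\label{lem:blow}
Let $\gamma=\gamma'+\gamma''$ be an admissible diffusion on $\T$. For $|D\gamma'|$-a.e.\ $x_0$, every sequence $\tau\to\infty$ has a subsequence along which $\gamma(x_0+\cdot/\tau)$ converges in $L^1_{loc}(\R^n)$ to a step.
\end{lemma}

\begin{proof}
The measure $|D\gamma'|$ vanishes on $\mathcal H^{n-1}$-null sets, and $\mathcal H^{n-1}$-a.e.\ point is an approximate continuity or jump point of $\gamma'$ \cite[Lemma~3.76, Theorem~3.78]{AFP}. The function $g(x)=\int_B|\gamma''(x+z)-\gamma''(x)|^2|z|^{-n-1}dz$ is integrable. Hence $r^{1-n}\int_{B_r(x_0)}g\to0$ for $\mathcal H^{n-1}$-a.e.\ $x_0$ \cite[Section~2.4.3]{EG}. This quantity dominates the mean square oscillation of $\gamma''$ on $B_r(x_0)$. The means of $\gamma''=\gamma-\gamma'$ on these balls are bounded, so they converge along a subsequence. The limit inherits the bounds of $\gamma$.
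\end{proof}

\subsection{Singular values and determinants}

We refer to \cite{Sim} for the following facts. For a bounded operator $X$ between Hilbert spaces let $\sv_k(X)$ be its distance to the operators of rank less than $k$. Then $\sv_k(X)=\sv_k(X^*)$ and
\begin{equation}\label{eq:fan}
 \sv_{k+l-1}(X+Y)\le\sv_k(X)+\sv_l(Y),\qquad \sv_{k+l-1}(XY)\le\sv_k(X)\sv_l(Y).
\end{equation}
If $\|Xf\|\le a\|f\|+\|Yf\|$ for all $f$, then $\sv_k(X)\le a+\sv_k(Y)$ by the min-max principle. For compact $X$ and orthonormal systems $(\chi_i)$, $(\chi_i')$ one has
\begin{equation}\label{eq:minor}
 \bigl|\det(\langle X\chi_i,\chi_l'\rangle)_{i,l\le k}\bigr|\le\sv_1(X)\cdots\sv_k(X),
\end{equation}
with equality for the singular vectors. For a trace class operator $K$ and $0<\delta<1$ we set
\[
 \ell_\delta(K)=\tr\log\max(|I-K|,\delta).
\]
If $I-K$ is invertible and $\sigma_i(K)=1/\sv_i((I-K)^{-1})\in(0,1]$, then
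\begin{equation}\label{eq:logdet}
 \log|\det(I-K)|=\ell_\delta(K)-\sum_i\log^+\frac{\delta}{\sigma_i(K)}.
\end{equation}

\section{The forward problem and its extension}

\subsection{Well-posedness and DN map}

Let $\gamma$ be a diffusion with $\gamma=1$ in $\Omega_e$. The self-adjoint operator $L_\gamma$ on $L^2(\R^n)$ has form domain $H^1(\R^n)$. By interpolation, $A_\gamma$ has form domain $H^s(\R^n)$, with equivalent norms. Let $\widetilde H^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. The embedding $\iota\colon\widetilde H^s(\Omega)\to L^2(\R^n)$ satisfies
\begin{equation}\label{eq:iota}
 \sv_k(\iota)\le Ck^{-s/n},
\end{equation}
as one sees by Fourier expansion on a large torus.

Let $q\in L^\infty(\Omega)$ be real and suppose that zero is not a Dirichlet eigenvalue. By the Fredholm alternative, for each $F\in L^2(\R^n)$ there is a unique $RF\in\widetilde H^s(\Omega)$ with $(A_\gamma+q)RF=F$ in $\Omega$. The \emph{solution operator} $R$ is self-adjoint on $L^2(\R^n)$, and $R=\iota\mathcal R\iota^*$ with $\mathcal R$ bounded on $\widetilde H^s(\Omega)$. Any $f\in C_c^\infty(\Omega_e)$ lies in the domain of all powers of $L_\gamma$. The solution of \eqref{eq:main} and the DN map are thus given by
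\begin{equation}\label{eq:uf}
 u_f=f-RA_\gamma f,\qquad \Lambda_{\gamma,q}f=A_\gamma u_f|_{\Omega_e}.
\end{equation}

\subsection{The extension problem}

Let $I_s,K_s$ be the modified Bessel functions and
\begin{equation}\label{eq:phi}
 \phi_y(\lambda)=\frac{2^{1-s}}{\Gamma(s)}(y\sqrt\lambda)^sK_s(y\sqrt\lambda)
 =\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4t}e^{-t\lambda}\frac{dt}{t^{1+s}}.
\end{equation}
By \cite{CS,ST}, for $u\in H^s(\R^n)$ the function $U(\cdot,y)=\phi_y(L_\gamma)u$ is a finite energy solution of
\[
 -\partial_y(y^{1-2s}\partial_yU)+y^{1-2s}L_\gamma U=0,\qquad U|_{y=0}=u,\qquad -y^{1-2s}\partial_yU|_{y=0}=c_sA_\gamma u,
\]
with a constant $c_s>0$. We use unique continuation only in the exterior, where the coefficient is constant. The following statement is \cite[Proposition~2.2]{Rul} combined with interior analyticity.

\begin{lemma}[UCP in the exterior]\label{lem:ruland}
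Let $U$ solve $\Div_{x,y}(y^{1-2s}\nabla_{x,y}U)=0$ in $\Omega_e\times(0,\infty)$ and belong to $H^1_{loc}(\Omega_e\times[0,\infty),y^{1-2s})$. If $U$ and $y^{1-2s}\partial_yU$ vanish on a nonempty open subset of $\Omega_e\times\{0\}$, then $U=0$.
\end{lemma}

\begin{lemma}[Invisible functions]\label{lem:hidden}
The orthogonal complement of $\{\phi_y(L_\gamma)F\,;\,y>0,\ F\in C_c^\infty(\Omega_e)\}$ in $L^2(\R^n)$ is $\mathcal N_\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:phi} and uniqueness for the Laplace transform, $u$ lies in this complement if and only if $e^{-tL_\gamma}u=0$ in $\Omega_e$ for all $t\ge0$. Hence the complement contains $\mathcal N_\gamma$, reduces $L_\gamma$, and consists of functions supported in $\overline\Omega$. By Rellich's theorem the part of $L_\gamma$ in it has compact resolvent, so it is spanned by eigenfunctions.
\end{proof}

\section{Unique continuation up to density zero}\label{sec:count}

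Let $\gamma,\rho\in L^\infty(\T)$ have positive lower bounds. For $\zeta\in\C^n$ let $H(\zeta)$ be the operator on $L^2(\T,\rho\,dx)$ associated with the form
\[
 \int_\T\gamma\,(\nabla+i\zeta)u\cdot(\nabla-i\zeta)\bar v\,dx,\qquad u,v\in H^1(\T).
\]
It has compact resolvent and $H(\zeta)^*=H(\bar\zeta)$. Locally it equals $e^{-i\zeta\cdot x}\rho^{-1}L_\gamma e^{i\zeta\cdot x}$. Moreover,
\begin{equation}\label{eq:accretive}
 \re H(\zeta)\ge-\|\gamma/\rho\|_{L^\infty}|\im\zeta|^2.
\end{equation}
We fix $\mu\in[0,1]$ and set, for large $\tau$,
\[
 \zeta_\tau=(\tfrac12+i\tau)e_1,\qquad P=\tau^{-2}(H(\zeta_\tau)+\mu).
\]
All constants are independent of $\tau$, and $\|\cdot\|$ denotes the $L^2$ norm.

\subsection{A Carleman estimate off a small subspace}

Let $\cn_\tau(t)$ be the maximal dimension of a subspace of the domain of $P$ on which $\|Pu\|\le t\|u\|$.

\begin{proposition}[Counting estimate]\label{prop:count}
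If $\gamma$ is admissible, then there are $C,t_0>0$ such that for large $\tau$
\begin{enumerate}[(i)]
 \item $\cn_\tau(t)\le Ct^2\tau^n+C\tau^{n-1}$ for $0<t\le t_0$,
 \item $\cn_\tau(\tau^{-2})=o(\tau^{n-1})$.
\end{enumerate}
\end{proposition}

The jumps of $\gamma$ are handled by a Liouville theorem. We write $p(\xi)=(\xi+ie_1)^2$ for $\xi\in\R^n$. This symbol vanishes simply on a sphere of dimension $n-2$, so $1/p\in L^1_{loc}$.

\begin{lemma}[Liouville theorem for steps]\label{lem:liouville}
Let $\gamma_\infty$ be a step with normal $\nu$, and let $h_\infty$ be a bounded Lipschitz function of $x\cdot\nu$ with a positive lower bound. Suppose that $\hat f=|p|^{-1/2}a$ with $a\in L^2(\R^n)$, and that
\[
 (\nabla-e_1)\cdot\gamma_\infty(\nabla-e_1)(f/h_\infty)=0\quad\text{in }\R^n.
\]
Then $f=0$.
\end{lemma}

\begin{proof}
We may assume $\nu_1\ge0$. Let $t=x\cdot\nu$, and let primes denote components in $\nu^\perp$. For a.e.\ $\xi'$, the line $\xi'+\R\nu$ misses the zero set of $p$ and $a$ is square integrable on it. For such $\xi'$ the partial Fourier transform $\tilde f(\xi',\cdot)$ lies in $H^1(\R)$. Since $f,\nabla f\in L^2+L^\infty$, we can test the equation with products of a Schwartz function of $x'$ and a test function of $t$. It follows that, for a.e.\ $\xi'$, the function $U=e^{-\nu_1t}\tilde f(\xi',\cdot)/h_\infty$ satisfies
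\[
 \partial_t(\gamma_\infty\partial_tU)=\kappa^2\gamma_\infty U,\qquad e^{\nu_1t}U\in L^2(\R),
\]
where $\kappa^2=(\xi'+ie_1')^2$ and $\re\kappa\ge0$. As $p(\xi'+r\nu)=(r+i\nu_1)^2+\kappa^2$ has no real zero $r$, we have $\re\kappa\ne\nu_1$.

If $\re\kappa<\nu_1$, no nonzero solution has the required decay at $+\infty$, so $U=0$. If $\re\kappa>\nu_1$, then $U=U(0)e^{-\kappa|t|}$, and the continuity of $\gamma_\infty\partial_tU$ gives $(\gamma_++\gamma_-)\kappa U(0)=0$. Again $U=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
\emph{Step 1: The free operator.} Set $p_k=\tau^{-2}(k+\zeta_\tau)^2$ for $k\in\Z^n$. Then $|p_k|\ge|\im p_k|\ge1/\tau$. If $|p_k|\le t\le1$, then $|k_1+\frac12|\le t\tau$ and $\bigl||k+\frac12e_1|-\tau\bigr|\le t\tau$. Since necessarily $t\tau\ge1$, comparison with volume gives
\begin{equation}\label{eq:lattice}
 \#\{k\,;\,|p_k|\le t\}\le Ct^2\tau^n\qquad(0<t\le1).
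\end{equation}
For any fixed $M_0$, dyadic summation yields
\begin{equation}\label{eq:sum}
 \sum_{|k|\le M_0\tau,\ |p_k|\le t}|p_k|^{-1}\le C\min(t,1)\,\tau^n\qquad(t>0).
\end{equation}
For $v=\sum\hat v_ke^{ik\cdot x}\in H^1(\T)$ we put
\[
 \|v\|_X^2=\sum|p_k||\hat v_k|^2,\qquad \mathcal Dv=(v,\tau^{-1}\nabla v),
\]
and note that $\|v\|^2\le C\tau\|v\|_X^2$.

\emph{Step 2: An energy inequality.} Let $\eta$ be a standard mollifier supported in $B$, and set
\[
 h=(\gamma*\tau^n\eta(\tau\,\cdot))^{1/2},\qquad
 \omega(x)=\tau^n\int_{|z|<1/\tau}|\gamma(x+z)-\gamma(x)|\,dz.
\]
Define $\omega',\omega''$ in the same way from $\gamma',\gamma''$. Then $\omega\le\min(C,\omega'+\omega'')$ and $\|\omega'\|_{L^1}\le C/\tau$. By \eqref{eq:transl},
\begin{equation}\label{eq:omega}
 \|\omega''\|^2=o(1/\tau),\qquad\|\omega\|^2\le C/\tau.
\end{equation}
With $\beta=\tau^{-1}\nabla\log h$ we have $|\gamma/h^2-1|+|\beta|\le C\omega$. The form of $P$ evaluated at $(v/h,w/h)$ is
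\[
 b(v,w)=\int\frac{\gamma}{h^2}\Bigl(\frac{\nabla+i\zeta_\tau}{\tau}-\beta\Bigr)v\cdot\Bigl(\frac{\nabla-i\zeta_\tau}{\tau}-\beta\Bigr)\bar w+\frac{\mu}{\tau^2}\int\frac{\rho}{h^2}v\bar w.
\]
Therefore
\begin{equation}\label{eq:pert}
 \Bigl|b(v,w)-(2\pi)^n\sum p_k\hat v_k\overline{\hat w_k}\Bigr|\le C\int\omega|\mathcal Dv||\mathcal Dw|+C\tau^{-1}\|v\|_X\|w\|_X.
\end{equation}
Split $v=v_\flat+v_\sharp$ into the frequencies $|k|\le M_0\tau$ and $|k|>M_0\tau$. By ellipticity we can fix $M_0\ge4$ so that $\re b(v_\sharp,v_\sharp)\ge c\|\mathcal Dv_\sharp\|^2$. The norms $\|\mathcal Dv_\sharp\|$ and $\|v_\sharp\|_X$ are equivalent. Let $J$ be the Fourier multiplier $p_k/|p_k|$, and set
\[
 Tv=(\mathcal Dv_\flat,\mathcal DJv_\flat),\qquad\mathcal E(v)=\int\omega|Tv|^2.
\]
Thus $T$ is a Fourier multiplier with a bounded $\C^{2n+2}$-valued symbol supported in $|k|\le M_0\tau$. We expand $b(v,Jv_\flat+v_\sharp)$ and apply \eqref{eq:pert} to the three terms containing a low frequency factor. Since $\omega$ is bounded,
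\[
 \re b(v,Jv_\flat+v_\sharp)\ge c\|v\|_X^2-C\mathcal E(v)-C\mathcal E(v)^{1/2}\|v\|_X-C\tau^{-1}\|v\|_X^2.
\]
Let $V$ be a subspace on which $\|Pu\|\le t\|u\|$. For $v\in hV$ we have
\begin{equation}\label{eq:almost}
 |b(v,w)|\le Ct\|v\|\|w\|\quad\text{for all }w\in H^1(\T).
\end{equation}
Hence, for large $\tau$,
\begin{equation}\label{eq:energy}
 \|v\|_X^2\le Ct\|v\|^2+C\int\omega|Tv|^2\qquad(v\in hV).
\end{equation}

\emph{Step 3: A Cwikel estimate and the proof of (i).} We claim that for $0\le g\in L^2(\T)$ and $\varepsilon>0$
\begin{equation}\label{eq:cwikel}
 \int g|Tv|^2\le\varepsilon\|v\|_X^2\quad\text{on a subspace of codimension}\le C_\varepsilon\tau^n\|g\|^2.
\end{equation}
Let $S=g^{1/2}T|p_k|^{-1/2}$, acting on $L^2(\T)$. Let $S_{jl}$ be its part with input frequencies in $\{2^l\le|p_k|<2^{l+1}\}$ and output restricted to $\{2^j\le g<2^{j+1}\}$. Then $\|S_{jl}\|\le C2^{(j-l)/2}$. For fixed $l-j$ these parts have orthogonal initial spaces and orthogonal ranges. So their sum over $l-j\ge d$ has norm at most $C2^{-d/2}$. By \eqref{eq:sum}, the squared Hilbert--Schmidt norm of the rest is at most
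\[
 C\sum_j2^{j+d}\tau^n\int_{\{2^j\le g<2^{j+1}\}}g\le C2^d\tau^n\|g\|^2.
\]
Choosing $d$ large in terms of $\varepsilon$ proves \eqref{eq:cwikel}.

Apply this with $g=\omega$ and a small fixed $\varepsilon$. Require in addition that $\hat v_k=0$ whenever $|p_k|\le C't$, where $C'$ is a large constant. On the resulting subspace the right hand side of \eqref{eq:energy} is at most $\frac12\|v\|_X^2$, so it meets $hV$ only in zero. Its codimension is controlled by \eqref{eq:lattice} and \eqref{eq:omega}, which gives (i).

\emph{Step 4: Reduction of (ii) to a pointwise limit.} Let $t=\tau^{-2}$. The first term on the right of \eqref{eq:energy} can now be absorbed. By \eqref{eq:cwikel} with $g=\omega''$, there is a subspace $V_0\subset hV$ of codimension $o(\tau^{n-1})$ on which $\|v\|_X^2\le C\int\omega'|Tv|^2$. Put
\[
 g_\tau(x)=\tau^{-n}\sup\{|Tv(x)|^2\,;\,v\in V_0,\ \|v\|_X\le1\},\qquad g_\tau^*(x_0)=\sup_{|x-x_0|\le1/\tau}g_\tau(x).
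\]
These functions are continuous, and by \eqref{eq:sum} they are uniformly bounded. If $(v_i)$ is an $X$-orthonormal basis of $V_0$, then $\sum_i|Tv_i|^2\le(2n+2)\tau^ng_\tau$. For $|z|\le1/\tau$, the translation estimate for $BV$ functions gives
\[
 \int g_\tau(x)|\gamma'(x+z)-\gamma'(x)|\,dx\le|z|\int_0^1\!\!\int g_\tau(x-rz)\,d|D\gamma'|(x)\,dr\le\frac1\tau\int g_\tau^*\,d|D\gamma'|.
\]
Summing over the basis, we obtain
\[
 \dim V_0\le C\tau^{n-1}\int g_\tau^*\,d|D\gamma'|.
\]
By dominated convergence it suffices to show that $g_\tau^*(x_0)\to0$ at each point $x_0$ given by Lemma~\ref{lem:blow}.

\emph{Step 5: Blow-up.} Take a sequence $\tau\to\infty$, functions $v_\tau\in V_0$ with $\|v_\tau\|_X\le1$, and points $x_\tau\in\overline B$. We must show that $\tau^{-n/2}Tv_\tau(x_0+x_\tau/\tau)\to0$ along a subsequence. For $\xi\in\R^n$ let $k\in\Z^n$ be nearest to $\tau\xi$, and set
\[
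 [\xi]=k/\tau,\qquad p^\tau(\xi)=p_k,\qquad a_\tau(\xi)=\tau^{n/2}e^{ik\cdot x_0}|p_k|^{1/2}(\hat v_\tau)_k.
\]
Then $\|a_\tau\|_{L^2(\R^n)}\le1$ and
\[
 f_\tau(x):=\tau^{-n/2}v_\tau(x_0+x/\tau)=\int a_\tau|p^\tau|^{-1/2}e^{i[\xi]\cdot x}d\xi.
\]
We pass to a subsequence along which $a_\tau\rightharpoonup a$ in $L^2$, the points $x_\tau$ converge, and $\gamma(x_0+\cdot/\tau)$ converges to a step $\gamma_\infty$. Then $h(x_0+\cdot/\tau)\to h_\infty=(\gamma_\infty*\eta)^{1/2}$ in $C^1_{loc}$.

The functions $|p^\tau|^{-1/2}$ converge a.e.\ to $|p|^{-1/2}$. By \eqref{eq:lattice} they are bounded in $L^3_{loc}$, so they converge in $L^2_{loc}$. The low frequency part of $f_\tau$ is bounded in $W^{1,\infty}$ by \eqref{eq:sum}, and the high frequency part is bounded in $H^1$ of a period cell. Hence $f_\tau\rightharpoonup f$ in $H^1_{loc}$, where $\hat f=(2\pi)^n|p|^{-1/2}a$.

Now insert $w=\tau^{n/2}h\,\varphi(\tau(\cdot-x_0))$ with $\varphi\in C_c^\infty(\R^n)$ into \eqref{eq:almost}. The right hand side is $O(\tau^{-3/2})$, and $i\zeta_\tau/\tau\to-e_1$. In the limit we obtain the equation of Lemma~\ref{lem:liouville}, so $a=0$. Finally, $\tau^{-n/2}Tv_\tau(x_0+x_\tau/\tau)$ is the integral of $a_\tau$ against the product of $|p^\tau|^{-1/2}$ with uniformly bounded, a.e.\ convergent functions supported in a fixed ball. This product converges strongly in $L^2$, so the integral tends to zero.
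\end{proof}

\subsection{Counting the invisible eigenfunctions}

On the exceptional subspace we use the following crude bound, which needs no regularity.

\begin{lemma}\label{lem:obs}
There holds $\|u\|\le e^{C\tau}(\|Pu\|+\|\one_Eu\|)$ on the domain of $P$. The same is true for $P^*$.
\end{lemma}

\begin{proof}
In the ball $2B$, the function $U=e^{i\zeta_\tau\cdot x}u$ solves $L_\gamma U+\mu\rho U=F$ with $F=\tau^2\rho e^{i\zeta_\tau\cdot x}Pu$. Take a real $\chi\in C_c^\infty(2B)$ with $\chi=1$ on $B$. Testing with $\chi^2U$ gives
\[
 \int\gamma|\nabla(\chi U)|^2\le\int\gamma|\nabla\chi|^2|U|^2+\|\chi F\|\|\chi U\|.
\]
Poincar\'e's inequality yields the claim. For $P^*$ replace $\zeta_\tau$ by $\bar\zeta_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
(i): By Lemma~\ref{lem:ruland}, $\phi_y(L_\gamma)u=0$ in $\Omega_e$ for all $y>0$. Now apply Lemma~\ref{lem:hidden}.

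(ii): After a dilation we have $\overline\Omega\subset B$. We regard $\gamma$ as a function on $\T$ and take $\rho=1$, $\mu=0$. Fix $0<\varepsilon<t_0/e$ and let $N=N_\gamma(\varepsilon\tau^2)$. Multiplying the corresponding eigenfunctions by $e^{-i\zeta_\tau\cdot x}$, we get an $N$-dimensional invariant subspace of $P$. Its elements vanish on $E$, and the eigenvalues of $P$ on it lie in $[0,\varepsilon]$.

Let $t_1,\dots,t_N$ be the singular values of the restriction of $P$ to this subspace. Then $\prod t_i\le\varepsilon^N$, and $t_i\ge e^{-C\tau}$ by Lemma~\ref{lem:obs}. Hence
\[
 N\le\sum_i\log^+\frac{e\varepsilon}{t_i}\le\int_{e^{-C\tau}}^{e\varepsilon}\cn_\tau(t)\frac{dt}{t}
 \le C\tau\,\cn_\tau(\tau^{-2})+C\varepsilon^2\tau^n+C\tau^{n-1}\log\tau.
\]
By Proposition~\ref{prop:count} the right hand side is $C\varepsilon^2\tau^n+o(\tau^n)$. For $n=3$ this means that $\limsup_{\lambda\to\infty}\lambda^{-3/2}N_\gamma(\lambda)\le C\varepsilon^{1/2}$. Let $\varepsilon\to0$.
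\end{proof}

\section{The inverse problem}

We prove Theorem~\ref{thm:main} in four steps. In Section~\ref{sec:decouple} we separate the information on $\gamma$ from that on $q$. In Section~\ref{sec:det} we extract an integral invariant from the former. It determines $\gamma$ (Section~\ref{sec:gamma}), and then Theorem~\ref{thm:ucp} determines $q$ (Section~\ref{sec:q}). We write $L_j,A_j,R_j$ for the operators belonging to $(\gamma_j,q_j)$.

\subsection{Separation of the two coefficients}\label{sec:decouple}

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $n\ge3$ and assume the hypotheses of Theorem~\ref{thm:main}, except possibly (ii). Then the following holds for all $F,F'\in C_c^\infty(\Omega_e)$.
\begin{enumerate}[(i)]
 \item $(L_1+\lambda)^{-1}F=(L_2+\lambda)^{-1}F$ in $\Omega_e$ for all $\lambda>0$.
 \item If $\gamma_1=\gamma_2$, then $\langle(R_1-R_2)\phi_{y'}(L_1)F,\phi_y(L_1)F'\rangle=0$ for all $y,y'>0$.
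\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(W_1)$, the extensions of the two solutions $u_f^{(j)}$ have the same Cauchy data on $W_2$. By Lemma~\ref{lem:ruland},
\begin{equation}\label{eq:firstucp}
 \phi_y(L_1)u_f^{(1)}=\phi_y(L_2)u_f^{(2)}\quad\text{in }\Omega_e\text{ for all }y>0.
\end{equation}
The Dirichlet Green function of $-\partial_yy^{1-2s}\partial_y+\lambda y^{1-2s}$ on $(0,\infty)$ is
\[
 g_{y,y'}(\lambda)=(yy')^sI_s(\min(y,y')\sqrt\lambda)\,K_s(\max(y,y')\sqrt\lambda).
\]
It satisfies $y^{1-2s}\partial_yg_{y,y'}\to\phi_{y'}$ as $y\to0$. Fix $y'>0$ and set
\[
 V_j(\cdot,y)=g_{y,y'}(L_j)F+c_s^{-1}\phi_y(L_j)R_j\phi_{y'}(L_j)F.
\]
Both functions have locally finite energy and solve the respective extension equation with the same source $F\otimes\delta_{y'}$. Their traces vanish on $\Omega_e$. For $f\in C_c^\infty(W_1)$, formula \eqref{eq:uf} gives
\[
 \langle y^{1-2s}\partial_yV_j|_{y=0},f\rangle=\langle(I-A_jR_j)\phi_{y'}(L_j)F,f\rangle=\langle F,\phi_{y'}(L_j)u_f^{(j)}\rangle.
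\]
By \eqref{eq:firstucp} this is independent of $j$. A second application of Lemma~\ref{lem:ruland} shows that $V_1=V_2$ in $\Omega_e\times(0,\infty)$. This proves (ii).

For (i), take $F=-\Delta F_0=L_jF_0$ with $F_0\in C_c^\infty(\Omega_e)$, put $y=y'+r$, and let $y'\to\infty$. We have $\|\phi_{y'}(L_j)L_jF_0\|\le C(y')^{-2}$. By the asymptotics of the Bessel functions,
\[
 (y')^{1-2s}\lambda\,g_{y'+r,y'}(\lambda)\to\tfrac12\sqrt\lambda\,e^{-r\sqrt\lambda},
\]
and the left hand side is bounded by $C\sqrt\lambda$ for $y'\ge r$. Hence $(y')^{1-2s}V_j(\cdot,y'+r)$ converges in $L^2$ to $\frac12\sqrt{L_j}e^{-r\sqrt{L_j}}F_0$. Integrating in $r$, we find that $e^{-r\sqrt{L_1}}F_0=e^{-r\sqrt{L_2}}F_0$ in $\Omega_e$ for all $r\ge0$. By uniqueness for the Laplace transform, the spectral measures of $L_1$ and $L_2$ associated with $(F_0,F')$ coincide. This gives (i).
\end{proof}

\subsection{An integral invariant}\label{sec:det}

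Let two pairs $(\gamma_j,\rho_j)$ of bounded functions with positive lower bounds agree outside a compact subset $Z$ of an open set $O$. We say that they are \emph{matched in $O$} if, for every $\lambda>0$ and every solution $u_1\in H^1_{loc}(O)$ of $L_{\gamma_1}u+\lambda\rho_1u=0$, there is a solution $u_2\in H^1_{loc}(O)$ of $L_{\gamma_2}u+\lambda\rho_2u=0$ with $u_2=u_1$ in $O\setminus Z$.

\begin{proposition}\label{prop:invariant}
Let $(\gamma_j,\rho_j)$ be pairs on $\T$ which are matched in some $O\subset B$. If $\gamma_1$ is admissible, then
\[
 \int_\T\frac{\rho_1}{\gamma_1}\,dx=\int_\T\frac{\rho_2}{\gamma_2}\,dx.
\]
\end{proposition}

We first prove two lemmas for a single pair $(\gamma,\rho)$, with no regularity assumed. Put $\alpha=\gamma/\rho$, and let $M$ be a large constant depending only on $n$ and the bounds of $\gamma$ and $\rho$. For $\theta\in\{0,1\}$ and $|z|\le1$ we set
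\begin{gather*}
 P^{(\theta)}=\tau^{-2}(H(\theta\zeta_\tau)+\mu),\qquad K^{(\theta)}=(I+P^{(\theta)}/M)^{-2n},\qquad w(z)=(1-z/M)^{2n},\\
 k^{(\theta)}(x,\xi)=\bigl(1+\alpha(x)(\xi+i\theta e_1)^2/M\bigr)^{-2n},\\
 S^{(\theta)}(z)=(2\pi)^{-n}\int_{\T\times\R^n}\log|1-w(z)k^{(\theta)}|\,dx\,d\xi.
\end{gather*}
With $b_l=M-e^{\pi il/n}(M-z)$ we have the factorization
\begin{equation}\label{eq:factor}
 1-w(z)(1+\lambda/M)^{-2n}=\frac{\lambda+z}{\lambda+M}\prod_{l=1}^{2n-1}\frac{\lambda+b_l}{\lambda+M},
 \qquad\re b_l\ge\|\alpha\|_{L^\infty}+1.
\end{equation}
Insert $\lambda=P^{(\theta)}$. By \eqref{eq:accretive} the product over $l$ and its inverse are uniformly bounded. Omitting the index $\theta$, we conclude that, whenever the inverses exist,
\begin{equation}\label{eq:compare}
 \sv_i((P+z)^{-1})\le\frac{C}{\sigma_i(w(z)K)},\qquad\frac1{\sigma_i(K)}\le C(1+\sv_i(P^{-1})).
\end{equation}

\begin{lemma}[Szeg\H o limit]\label{lem:szego}
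The operator $(I+\tau^{-2}(H(\zeta)+\mu)/M)^{-2n}$ is a holomorphic trace class valued function on $\{|\im\zeta|<2\tau\}$. Moreover, $\ell_\delta(w(z)K^{(\theta)})\le C\tau^n$ and
\[
 \lim_{\delta\to0}\lim_{\tau\to\infty}\tau^{-n}\ell_\delta(w(z)K^{(\theta)})=S^{(\theta)}(z).
\]
\end{lemma}

\begin{proof}
Let $\Theta_t(x,x')$ be the heat kernel of the periodic operator $\rho^{-1}L_\gamma$ on $L^2(\R^n,\rho\,dx)$. It satisfies $0\le\Theta_t\le Ct^{-n/2}e^{-|x-x'|^2/Ct}$ and is locally H\"older continuous for $t>0$, with constants depending only on the bounds of the coefficients \cite{SC}. The operator $Y=(I+\tau^{-2}(H(\zeta)+\mu)/M)^{-n}$ acts on periodic functions through the kernel
\[
 \frac{M^n}{(n-1)!}e^{-i\zeta\cdot(x-x')}\int_0^\infty t^{n-1}e^{-(M+\mu\tau^{-2})t}\,\Theta_{t/\tau^2}(x,x')\,dt.
\]
For $M$ large and $|\im\zeta|<2\tau$, this kernel is bounded by $C\tau^ne^{-\tau|x-x'|}$. Thus $Y$ is holomorphic with values in the Hilbert--Schmidt class, and $Y^2$ has trace norm at most $C\tau^n$.

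Let $\zeta=\theta\zeta_\tau$, and consider a product of $2a$ factors $Y$ and $2b$ factors $Y^*$ in any order, where $a+b\ge1$. Its trace is $\sum_{m\in2\pi\Z^n}\int_\T\mathcal W(x,x+m)\rho(x)dx$, where $\mathcal W$ is the composition of the kernels on $\R^n$. The terms with $m\ne0$ are exponentially small. Rescale by $\tau$ about a Lebesgue point $x$ of $(\gamma,\rho)$. The coefficients converge boundedly and locally in measure to constants, so the semigroups converge strongly. By equicontinuity the heat kernels converge locally uniformly. Dominated convergence now shows that
\[
 \tau^{-n}\rho(x)\mathcal W(x,x)\to(2\pi)^{-n}\int(k^{(\theta)})^a\bigl(\overline{k^{(\theta)}}\bigr)^b\,d\xi,
\]
and that this limit may be integrated in $x$.

Put $X=|I-wK^{(\theta)}|^2-I$. We have shown that
\[
 \tau^{-n}\tr\psi(X)\to(2\pi)^{-n}\int\psi(|1-wk^{(\theta)}|^2-1)\,dx\,d\xi
\]
for polynomials $\psi$ with $\psi(0)=0$. The operator $X$ is self-adjoint and uniformly bounded, and its trace norm is $O(\tau^n)$. By uniform approximation of $\psi(t)/t$, the limit extends to $\psi(t)=\frac12\log\max(1+t,\delta^2)$. This function satisfies $\psi(t)\le|t|$, which gives the upper bound. Monotone convergence as $\delta\to0$ finishes the proof.
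\end{proof}

We write $\mathcal M_r$ for the mean over the circle $|z|=r$.

\begin{lemma}[The limit functional]\label{lem:symbol}
There are constants $a_n$ and $b_n'>0$, depending only on $n$, such that
\begin{gather*}
 \mathcal M_rS^{(\theta)}=S^{(\theta)}(0)+o(r),\\
 S^{(1)}(z)-S^{(0)}(z)=a_n-b_n'\re z\int_\T\frac\rho\gamma\,dx+o(|z|).
\end{gather*}
\end{lemma}

\begin{proof}
The integrals defining $S^{(\theta)}$ converge absolutely. By \eqref{eq:factor} and Jensen's formula,
\[
 \mathcal M_rS^{(\theta)}-S^{(\theta)}(0)=(2\pi)^{-n}\int\log^+\frac{r}{\alpha(x)|(\xi+i\theta e_1)^2|}\,dx\,d\xi.
\]
This is $O(r^2)$ for $\theta=1$ and $O(r^{n/2})$ for $\theta=0$.

For the second formula write $\xi=(\xi_1,\xi')$ and integrate first in $\xi_1$, using
\[
 \int_\R\log\Bigl|\frac{(\xi_1+i)^2+\kappa^2}{\xi_1^2+\kappa^2}\Bigr|\,d\xi_1=2\pi(1-\re\kappa)_+\qquad(\re\kappa\ge0).
\]
The factors $\lambda+M$ and $\lambda+b_l$ in \eqref{eq:factor} have $\re\kappa\ge1$ and do not contribute. Hence
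\[
 S^{(1)}(z)-S^{(0)}(z)=(2\pi)^{1-n}\int_\T\int_{\R^{n-1}}\Bigl(1-\re\sqrt{|\xi'|^2+z/\alpha(x)}\Bigr)_+d\xi'\,dx.
\]
The integrand is supported in a fixed ball. Its difference quotient at $z=0$ is bounded by $C/|\xi'|$, which is locally integrable since $n\ge3$. The claim follows with $b_n'=\frac12(2\pi)^{1-n}\int_{|\xi'|<1}|\xi'|^{-1}d\xi'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
We mark the objects belonging to the $j$th pair by a lower index and use the same $M$ for both. Let $\tau\to\infty$ through the integers. Fix $\mu\in(0,1]$ such that all the operators $P_1^{(1)}$ are invertible. This excludes only countably many values. Put $d_j^{(\theta)}(z)=\det(I-w(z)K_j^{(\theta)})$.

\emph{Step 1: Quantities common to both pairs.} Let $f$ be supported in $E$, let $\lambda$ be large, and set $u=(H_1(\zeta)+\lambda)^{-1}f$. In $O$ we replace the solution $e^{i\zeta\cdot x}u$ by its matched partner. This changes $u$ only on $Z$ and produces $(H_2(\zeta)+\lambda)^{-1}f$. Hence the meromorphic function $\lambda\mapsto\one_E(H_j(\zeta)+\lambda)^{-1}\one_E$ does not depend on $j$. In particular, neither does
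\[
 G(z)=\one_E(P_j^{(1)}+z)^{-1}\one_E.
\]

Now let $\zeta$ be real. The rank of a residue of this function is the multiplicity of the corresponding eigenvalue of $H_j(\zeta)$, minus the dimension of the space of its eigenfunctions vanishing on $E$. Multiplication by $e^{i\zeta\cdot x}$ shows that this dimension is independent of $\zeta$. Therefore $H_1(\zeta)\oplus H_2(0)$ and $H_2(\zeta)\oplus H_1(0)$ have the same eigenvalues with multiplicities. The resulting identity of determinants continues analytically to $\zeta=\zeta_\tau$ by Lemma~\ref{lem:szego}:
\begin{equation}\label{eq:detid}
 d_1^{(1)}d_2^{(0)}=d_2^{(1)}d_1^{(0)}.
\end{equation}

Write $\sigma_i=\sigma_i(K_1^{(1)})$, and let $\cn_\tau$ refer to the first pair. By \eqref{eq:compare},
\begin{equation}\label{eq:sigmacount}
 \#\{i\,;\,\sigma_i\le t\}\le\cn_\tau(Ct)\quad\text{for small }t.
\end{equation}
So $N=\#\{i\,;\,\sigma_i\le\tau^{-3}\}$ is $o(\tau^{n-1})$ by Proposition~\ref{prop:count}. We have no lower bound for these $N$ values, and we compensate for them by a minor of $G$. Let $m$ be the number of indices $i\le N$ with $\sv_i(G(0))>1$. Let $\chi_i,\chi_i'\in L^2(E)$ be the corresponding singular vectors of $G(0)$, and define
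\[
 \mathcal F(z)=d_1^{(1)}(z)\,d_2^{(0)}(z)\det(\langle G(z)\chi_i,\chi_l'\rangle)_{i,l\le m}.
\]

\emph{Step 2: Two upper bounds.} By \eqref{eq:minor}, \eqref{eq:logdet} and \eqref{eq:compare}, off a discrete set
\[
 \log|\mathcal F(z)|\le\ell_\delta(w(z)K_1^{(1)})+\ell_\delta(w(z)K_2^{(0)})+N\log(C/\delta).
\]
By \eqref{eq:detid}, and since $G$ is common to both pairs, the same bound holds with the lower indices interchanged. In particular, the meromorphic function $\mathcal F$ is bounded by $e^{C\tau^n}$ in the unit disc, and so it is holomorphic there. Lemma~\ref{lem:szego} gives, off a countable set,
\begin{equation}\label{eq:upper}
 \limsup_{\tau\to\infty}\tau^{-n}\log|\mathcal F|\le\min\bigl(S_1^{(1)}+S_2^{(0)},\,S_2^{(1)}+S_1^{(0)}\bigr).
\end{equation}

\emph{Step 3: A lower bound at the origin.} Write $P=P_1^{(1)}$. Lemma~\ref{lem:obs}, applied to $P^{-1}f$ and to $(P^*)^{-1}\one_Ef$, yields
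\[
 \sv_i(P^{-1})\le e^{C\tau}(1+\sv_i(\one_EP^{-1})),\qquad\sv_i((P^*)^{-1}\one_E)\le e^{C\tau}(1+\sv_i(G(0))).
\]
Together with \eqref{eq:compare} this shows that $\log(1/\sigma_i)\le C\tau+\log^+\sv_i(G(0))$. At $z=0$ the logarithm of the modulus of the minor is $\sum_{i\le N}\log^+\sv_i(G(0))$. Therefore \eqref{eq:logdet} gives
\[
 \log|\mathcal F(0)|\ge\ell_\delta(K_1^{(1)})-C\tau N-\sum_{i>N}\log^+\frac\delta{\sigma_i}+\log|d_2^{(0)}(0)|.
\]
Here $\tau N=o(\tau^n)$. For small $\delta$, \eqref{eq:sigmacount} and Proposition~\ref{prop:count} bound the sum by
\[
 \int_{\tau^{-3}}^\delta\cn_\tau(Ct)\frac{dt}t\le C\delta^2\tau^n+C\tau^{n-1}\log\tau.
\]
The self-adjoint operator $P_2^{(0)}$ is bounded below by $\mu\tau^{-2}$. By comparison with the Laplacian it has at most $C(1+t^{n/2}\tau^n)$ eigenvalues below $t$. The same computation thus gives $\log|d_2^{(0)}(0)|\ge\ell_\delta(K_2^{(0)})-C\delta^{n/2}\tau^n-C\log\tau$. Letting $\tau\to\infty$ and then $\delta\to0$, we obtain
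\begin{equation}\label{eq:lower}
 \liminf_{\tau\to\infty}\tau^{-n}\log|\mathcal F(0)|\ge S_1^{(1)}(0)+S_2^{(0)}(0).
\end{equation}

\emph{Step 4: Subharmonicity.} We have $\log|\mathcal F(0)|\le\mathcal M_r\log|\mathcal F|$. Put $\Psi_j=S_j^{(1)}-S_j^{(0)}$. By \eqref{eq:upper}, \eqref{eq:lower} and Fatou's lemma,
\[
 S_1^{(1)}(0)+S_2^{(0)}(0)\le\mathcal M_r\bigl(S_1^{(1)}+S_2^{(0)}\bigr)+\mathcal M_r\min(0,\Psi_2-\Psi_1).
\]
Lemma~\ref{lem:symbol} turns this into
\[
 0\le-\frac{b_n'r}{\pi}\Bigl|\int_\T\Bigl(\frac{\rho_1}{\gamma_1}-\frac{\rho_2}{\gamma_2}\Bigr)dx\Bigr|+o(r).
\]
Dividing by $r$ and letting $r\to0$ completes the proof.
\end{proof}

\subsection{Determination of the diffusion}\label{sec:gamma}

A single integral is enough, because we can apply Proposition~\ref{prop:invariant} after any inversion.

\begin{theorem}[Uniqueness of $\gamma$]\label{thm:gamma}
Let $n\ge3$ and assume the hypotheses of Theorem~\ref{thm:main} with $\R^n$ in place of $\R^3$. Then $\gamma_1=\gamma_2$.
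\end{theorem}

\begin{proof}
Let $O$ be a ball containing $Z=\overline\Omega$, and take $\chi\in C_c^\infty(O)$ with $\chi=1$ near $Z$. If $(L_1+\lambda)u_1=0$ in $O$, then $F=(L_1+\lambda)(\chi u_1)$ belongs to $C_c^\infty(\Omega_e)$. The function $u_2=(1-\chi)u_1+(L_2+\lambda)^{-1}F$ solves $(L_2+\lambda)u_2=0$ in $O$. By Lemma~\ref{lem:decouple} it equals $u_1$ in $O\setminus Z$. So the pairs $(\gamma_j,1)$ are matched in $O$.

Let $\dist(a,O)>2$ and substitute $x=a+\tilde x/|\tilde x|^2$. The pairs are transformed into
\[
 \tilde\gamma_j(\tilde x)=|\tilde x|^{4-2n}\gamma_j(x),\qquad\tilde\rho(\tilde x)=|\tilde x|^{-2n},
\]
and these are matched in the image $\widetilde O\Subset B\setminus\{0\}$ of $O$. With a common cutoff we interpolate them to the constant one outside a neighbourhood of $\widetilde O$. This gives pairs on $\T$, the first with admissible diffusion. Proposition~\ref{prop:invariant}, written in the variable $x$, states that
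\[
 \int v(x)|x-a|^{4-2n}\,dx=0,\qquad v=\frac1{\gamma_1}-\frac1{\gamma_2}.
\]

We conclude with a classical argument for Riesz potentials. We have $\Delta|x|^{-\beta}=\beta(\beta+2-n)|x|^{-\beta-2}$ and $2n-4>n-2$. Applying powers of $\Delta_a$, we get $\int v(x)|x-a|^{4-2n-2l}dx=0$ for all $l\ge0$. By the Weierstrass theorem, $v$ is orthogonal to every continuous function of $|x-a|$. In particular, the real analytic function $v*e^{-|x|^2}$ vanishes for large $|a|$, and hence everywhere. Taking Fourier transforms gives $v=0$.
\end{proof}

\subsection{Determination of the absorption}\label{sec:q}

The next lemma takes the place of the Runge approximation.

\begin{lemma}[Size of a change of potential]\label{lem:lowerq}
Let $\gamma_1=\gamma_2$ be any diffusion. If $q_1\ne q_2$, then there is $c>0$ such that $\sv_k(R_1-R_2)\ge ck^{-4s/n}$ for all large $k$.
\end{lemma}

\begin{proof}
Write $L=L_1$, $A=A_1$ and $Q=q_1-q_2$, so that $R_1-R_2=-R_1QR_2$. After interchanging the indices if necessary, $Q\ge2c_0>0$ on a compact subset of $\Omega$ of positive measure. Fix a real $\psi\in C_c^\infty((0,1)^n)$ with $\|\psi\|=1$, and put $\psi_m=r^{-n/2}\psi(\cdot/r-m)$ for $m\in\Z^n$. The function equal to $\int Q\psi_m^2$ on the cube $r(m+(0,1)^n)$ converges to $Q$ in $L^1$ as $r\to0$. So for small $r$ at least $cr^{-n}$ of these cubes lie in $\Omega$ and satisfy $\int Q\psi_m^2\ge c_0$. On the span $\mathcal Y$ of the corresponding $\psi_m$ we have
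\[
 \langle Qu,u\rangle\ge c_0\|u\|^2,\qquad\langle Au,u\rangle\le\langle Lu,u\rangle^s\|u\|^{2-2s}\le Cr^{-2s}\|u\|^2.
\]

Let $A_\Omega$ be the self-adjoint operator on $L^2(\Omega)$ given by the form of $A$ on $\widetilde H^s(\Omega)$. Let $\Pi_r$ be its spectral projection for $[0,C_1r^{-2s}]$. Then $\|u-\Pi_ru\|^2\le(C/C_1)\|u\|^2$ on $\mathcal Y$. Since $Q$ is bounded, we can fix $C_1$ so that $\langle Q\Pi_ru,\Pi_ru\rangle\ge\frac{c_0}2\|u\|^2$ on $\mathcal Y$. Thus $\sv_k(\Pi_rQ\Pi_r)\ge c_0/2$ for $k\le cr^{-n}$.

The operators $X_j=(A_\Omega+q_j)\Pi_r$ have norm at most $Cr^{-2s}$ and satisfy $R_jX_j=\Pi_r$. Hence $X_1^*(R_1-R_2)X_2=-\Pi_rQ\Pi_r$. It follows that $\sv_k(R_1-R_2)\ge cr^{4s}$ for $k\le cr^{-n}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gamma} we have $\gamma_1=\gamma_2=:\gamma$, and this diffusion is admissible. Let $\Pi$ be the orthogonal projection onto $\mathcal N_\gamma$, and put $D=R_1-R_2$, $Q=q_1-q_2$. By Lemma~\ref{lem:decouple}\,(ii) and Lemma~\ref{lem:hidden}, $(I-\Pi)D(I-\Pi)=0$. Since $D$ is self-adjoint, this means that
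\[
 D=\Pi D+(I-\Pi)(\Pi D)^*.
\]
We factor
\[
 \Pi D=-\bigl[\Pi(I+A_\gamma)^{-1/2}\bigr]\,\bigl[(I+A_\gamma)^{1/2}R_1\bigr]\,\bigl[QR_2\bigr].
\]
The nonzero singular values of the first factor are $(1+\lambda_k^s)^{-1/2}$, where $\lambda_k$ are the eigenvalues of $L_\gamma$ on $\mathcal N_\gamma$. By Theorem~\ref{thm:ucp}\,(ii) they are $o(k^{-s/3})$. Recall that $R_j=\iota\mathcal R_j\iota^*$ and that $(I+A_\gamma)^{1/2}\iota$ is bounded. By \eqref{eq:iota}, the singular values of the second and third factors are $O(k^{-s/3})$ and $O(k^{-2s/3})$. Now \eqref{eq:fan} gives
\[
 \sv_{6k}(D)\le2\sv_{3k}(\Pi D)=o(k^{-4s/3}).
\]
By Lemma~\ref{lem:lowerq} this is only possible if $q_1=q_2$ in $\Omega$.
\end{proof}

\end{document}
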